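\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}

\newcommand{\Dh}{\widehat{D}}
\newcommand{\Db}{\bar{D}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\allowdisplaybreaks

\title{\bf Near-Parametric In-Sample Evaluation of Subgroups Identified by Bagging Any Learner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgroups are often found by fitting a black-box score to a whole trial and thresholding it. We ask how accurately the same trial can evaluate them. Existing root-$n$ answers restrict the complexity of the learner or the behavior of the subgroup boundary, or evaluate a subgroup fitted to part of the data. We show that bagging alone suffices at most thresholds. For any bagged base learner and any distribution, we estimate the treatment gain and the size of the identified subgroups, as curves in the threshold, up to a centered sample mean and a remainder with expected integrated square $O(\sigma_n\log^4n/n)$. Here $\sigma_n$ is the standard error of the ensemble. The rate is thus parametric up to logarithms for every bounded learner, without a margin, complexity or convergence condition, whereas out-of-bag evaluation can have integrated squared error of order $n^{-1/2}$. If $\sigma_n\log^4n\to0$, inference is as efficient as for a predefined subgroup, outside a set of thresholds of vanishing measure. Exceptional thresholds are unavoidable: at a given threshold, no estimator need be consistent. We also identify the property of bagging that is responsible, approximate additivity in the observations, and determine the minimax rate as a function of its order.
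\end{abstract}

\section{Introduction}

A central task of precision medicine is to find the patients who benefit from a treatment and to say how much they benefit. A common approach fits a score for the individual treatment effect, for example by a random forest \citep{foster,wager}, and selects the patients whose score exceeds a threshold. The analyst then reports the size of the subgroup and its average treatment effect over a range of thresholds.

When one dataset is used for both steps, the reported effect carries selection bias. \citet{xu} single out two features that make this bias hard to remove. The score comes from generic machine learning, so its sampling law is unavailable. The subgroup boundary may also be nonregular, so that a small change in the score moves many patients across it. Data splitting avoids both difficulties, but it evaluates a different subgroup from the one that the whole trial recommends. The perturbation method of \citet{xu} keeps the right target. Its theory is set in a VC class, and its root-$n$ guarantee needs a bounded density at the boundary and a condition tying the rate of the score to the rates of the nuisance estimators. Otherwise it evaluates the subgroup on $o(n)$ observations.

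In this paper, we show that a nearly root-$n$ evaluation needs none of these conditions when the score is obtained by bagging \citep{breiman}. The base learner is arbitrary and need not converge, and the ensemble is not altered. Accuracy is measured by squared error integrated over the threshold. We construct an estimator with error $O(\log^4n/n)$ for every bounded base learner and every distribution. It is fully efficient at most thresholds as soon as the standard error of the ensemble decays faster than $(\log n)^{-4}$. We also prove that ``most thresholds'' cannot be replaced by ``every threshold''.

The closest earlier results concern cross-validation and stability. \citet{rogers} and \citet{devroye} bound the mean squared error of leave-one-out evaluation by a multiple of $1/n$ plus the probability that one deletion changes a decision. \citet{soloff} prove that one deletion moves a bounded bagged score by $O(n^{-1/2})$ in root mean square; see \citet{barber} for a general framework. Together these results give integrated squared error $O(n^{-1/2})$, which is the best assumption-free guarantee that we know for our problem. Majority rules are known to defeat cross-validation with many folds \citep{devroye,nachum}. The central limit theorems of \citet{bayle} and \citet{fava} concern the rules fitted on the training folds. The cram method \citep{jia} evaluates the final rule, under a stabilization condition on the successive rules. \citet{barnhard} study bagged treatment rules, but keep the vote share as a treatment probability instead of thresholding it. We show that neither out-of-bag evaluation nor any argument using only the deletion bound can improve on $n^{-1/2}$.

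Our contribution has a methodological and a theoretical part. The method is a correction of leave-one-out evaluation. It removes a patient's influence on her own score and substitutes her influence on the scores of similar patients, with similarity judged separately at each Fourier frequency. The theory shows that every bagged score is additive in any $k$ of the $n$ observations up to an error $O(k/n)$, and that the exponent of $k/n$ in such a bound determines the minimax rate of in-sample evaluation.

Section~\ref{sec:setting} states the problem and two negative results. Section~\ref{sec:main} gives the method and its theory, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the Supplementary Material that follows.

\section{Problem Setting and Challenge}\label{sec:setting}

We define the target in Section~\ref{sec:target} and show in Section~\ref{sec:challenge} what stands in the way of estimating it.

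\subsection{Problem Setting: Subgroups Identified by Bagging}\label{sec:target}

Let $O_i=(Y_i,G_i,Z_i)$, $i=0,\dots,n$, be i.i.d.\ with law $P$, where $Y_i$ is a bounded outcome, $G_i$ a binary treatment and $Z_i$ a covariate of any dimension. We observe $O_1,\dots,O_n$. In a randomized trial with overlap, inverse probability weighting gives a known bounded function $\psi$ with $E[\psi(O_0)\mid Z_0]=E[Y_0(1)-Y_0(0)\mid Z_0]$. We rescale so that $|\psi|\le1$. Observational studies are covered in Section~\ref{sec:theory}.

A learner maps the observations indexed by $I\subset[n]$, symmetrically and measurably, to a real score $\Dh_I(\cdot)$. Write $\Dh=\Dh_{[n]}$. For a known function $f$ with $|f|\le1$, define the data-dependent curves
\[
\theta_f(c)=\int f(o)\,\I\{\Dh(z)\ge c\}\,dP(o),\qquad PISA(c)=\frac{\theta_\psi(c)}{\theta_1(c)},
\]
with $0/0=0$. Thus $\theta_1(c)$ is the size of the subgroup identified from the whole dataset and $\theta_\psi(c)$ is the gain from treating it. Their ratio is the post-hoc identified subgroup average effect of \citet{xu}.

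Let $H_T(z)$ be the prediction of an arbitrary base learner trained on the observations in $T$, averaged over their order and over its internal randomness. The \emph{bagged} learner with bag size $m\le2n/3$ is
\begin{equation}\label{eq:bag}
\Dh_I(z)=\binom{|I|}{m}^{-1}\sum_{T\subset I,\ |T|=m}H_T(z).
\end{equation}
Fixed mixtures of bag sizes up to $2n/3$ are also allowed. Put
\[
\Db(z)=E\Dh(z),\qquad \sigma_n^2=E\Var\{\Dh_{[\lfloor2n/3\rfloor]}(Z_0)\mid Z_0\}.
\]
So $\sigma_n$ is the standard error of the ensemble when it is trained on two thirds of the data. We only require $\sigma_n<\infty$. Both the learner and $P$ may depend on $n$.

The base learner can be a regression tree, a lasso or a neural network. It can also be the vote $\I\{\widetilde D_T(z)\ge c_0\}$ of any effect estimator $\widetilde D$ at a clinical threshold $c_0$. Then $c$ is the required share of votes and $\sigma_n\le1/2$, even if the true effect equals $c_0$ for every patient.

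\paragraph{Notations.} The covariates of $o$ and $o'$ are $z$ and $z'$. We write $Pg=\int g\,dP$, and $P_n$ for the empirical measure. For a random score $g$, $\|g\|^2=Eg(Z_0)^2$, averaging over both the data and $Z_0$. The imaginary unit is $\ii$, and $C$ is a universal positive constant that may change between uses. For simplicity, $n\ge136$ is a multiple of four.

\subsection{Challenge: Exceptional Thresholds and Out-of-Bag Error}\label{sec:challenge}

The standard in-sample evaluation of an ensemble is the out-of-bag estimator
\[
\thh^{\rm oob}_\psi(c)=\frac1n\sum_{i=1}^n\psi(O_i)\,\I\{\Dh_{[n]\setminus\{i\}}(Z_i)\ge c\}.
\]
The next result separates a limitation of the problem from a limitation of this estimator.

\begin{prop}\label{prop:neg}
The following hold for all large $n$, in balanced randomized trials and with base learners taking values in $[0,1]$.

(1) (Exceptional Thresholds) There is a bagged learner such that, for every estimator $\widetilde\theta$,
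\[
\sup_P\Pr\{|\widetilde\theta-\theta_\psi(1/2)|\ge1/6\}\ge1/8.
\]
The same holds with $PISA(1/2)$ in place of $\theta_\psi(1/2)$.

(2) (Out-of-Bag Error) Let each observation enter a bag independently with probability $1/2$. There are a base learner and a law $P$ with
\[
E\{\thh^{\rm oob}_\psi(c)-\theta_\psi(c)\}^2\ge n^{-1/2}/C\quad\text{for every }c\in[1/4,3/4].
\]
For another law $P$, $\Pr\{|\thh^{\rm oob}_\psi(c)-\theta_\psi(c)|\ge n^{-1/3}\}\ge1/C$ for every $c\in[1/4,3/4]$.
\end{prop}

By part (1), a theorem for all bagged learners must allow some bad thresholds. By part (2), out-of-bag evaluation misses the parametric rate on a whole interval of them. The reason is that, when many patients share a score near $c$, deleting each in turn can push all responders to one side of the threshold and all nonresponders to the other. In that situation it is better to delete no one. For a learner that interpolates, deletion is essential. A general method has to tell these cases apart, along with everything between them.

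\section{Methodology and Theory}\label{sec:main}

Section~\ref{sec:method} constructs the estimator. Section~\ref{sec:theory} gives its guarantees for bagging, and Section~\ref{sec:minimax} places them in a minimax theory for general learners.

\subsection{Proposed Method: Influence Substitution}\label{sec:method}

We start from a score that can be evaluated on held-out data and move toward $\Dh$ in small steps. Telescoping over nested samples is the idea of the cram method \citep{jia}. Here the intermediate scores are additive approximations that still use all the data. The steps are then much smaller, but no observations are left out of them, so their evaluation needs a new device.

\paragraph{The steps.} For $K\subset[n]$, the additive expansion of $\Dh$ in the observations of $K$ is
\[
L_K=\Dh_{K^c}+\sum_{i\in K}\bigl(\Dh_{K^c\cup\{i\}}-\Dh_{K^c}\bigr).
\]
This is a jackknife version of a linear datamodel \citep{ilyas}. Fix a fold $K_0$ of size $n_0=n/4$. Take nested sets $K_0\supset\dots\supset K_J$ of sizes $n_j=\lfloor n_{j-1}/2\rfloor$, stopping when $34\le n_J\le67$. Put $L^{(-1)}=\Dh_{K_0^c}$ and $L^{(j)}=L_{K_j}$.

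For $0\le j\le J$, both $L^{(j-1)}$ and $L^{(j)}$ are additive in the observations of $K_j$. Sharing the intercepts equally among the summands, write
\[
L^{(j-1)}(z)=\sum_{i\in K_j}u_j(z,O_i),\qquad L^{(j)}(z)=\sum_{i\in K_j}v_j(z,O_i),
\]
where the functions $u_j,v_j$ depend only on observations outside $K_j$. Split $K_j$ into halves $K_j',K_j''$ whose sizes differ by at most one. Replace $u_j$ by $v_j$ first on $K_j'$ and then on $K_j''$. Each of these two steps changes a score $M$ into a score $M'$, where
\begin{equation}\label{eq:step}
M(z)=\beta(z)+\sum_{i\in B}\ell(z,O_i),\qquad M'(z)=\beta'(z)+\sum_{i\in B}\ell(z,O_i),
\end{equation}
and $\beta,\beta',\ell$ depend only on observations outside $B$. In the first step $(B,\ell)=(K_j'',u_j)$, and in the second $(B,\ell)=(K_j',v_j)$.

\paragraph{Evaluating one step.} A step changes the curve by $\eta(c)=P[f(\I\{M'\ge c\}-\I\{M\ge c\})]$. Its Fourier transform is
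\begin{equation}\label{eq:fourier}
\int\eta(c)e^{\ii\omega c}dc=\frac{\tau(\omega)}{\ii\omega},\qquad \tau(\omega)=P\bigl[f(e^{\ii\omega M'}-e^{\ii\omega M})\bigr].
\end{equation}
Let $k=\lfloor(|B|-1)/4\rfloor\ge4$. Choose in $B$, disjointly and without looking at the data, a set $\mathcal E$ of $k$ evaluation points, a set $\mathcal A$ of $k$ anchors, $k$ pilot pairs $(U_r,U_r')$ and a reference point $O_*$. At frequency $\omega$, put
\[
\xi_z(x)=e^{\ii\omega\ell(z,x)},\qquad \xi_z^*(x)=\xi_z(x)\overline{\xi_z(O_*)}.
\]
The pilot pairs measure how differently the scores at two covariate values respond to the data, and this gives weights on the anchors:
\begin{equation}\label{eq:weights}
\begin{aligned}
\widehat d(z,z')^2&=\sum_{r=1}^k\bigl|\xi_z(U_r)\overline{\xi_z(U_r')}-\xi_{z'}(U_r)\overline{\xi_{z'}(U_r')}\bigr|^2,\\
w_a(z)&=\frac{\exp\{-\widehat d(z,Z_a)/\rho\}}{\sum_{a'\in\mathcal A}\exp\{-\widehat d(z,Z_{a'})/\rho\}},\qquad \rho=6\sqrt{\log k}.
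\end{aligned}
\end{equation}
We estimate $\tau(\omega)$ by
\begin{equation}\label{eq:tauhat}
\widehat\tau(\omega)=\frac1k\sum_{i\in\mathcal E}f(O_i)\bigl\{e^{\ii\omega M'(Z_i)}-e^{\ii\omega M(Z_i)}\bigr\}\;\overline{\xi^*_{Z_i}(O_i)}\sum_{a\in\mathcal A}w_a(Z_i)\,\xi^*_{Z_a}(O_i).
\end{equation}
The factor $\overline{\xi^*_{Z_i}(O_i)}$ removes the influence of patient $i$ on her own score. The last sum substitutes her influence on the scores of similar anchors. If all patients have the same score, the two factors cancel and nobody is deleted. If she influences no anchor, she is left out.

\begin{algorithm}[h]
\caption{Influence substitution estimate of $\theta_f(\cdot)$}\label{alg}
\begin{algorithmic}[1]
\Require The data, the learner and the function $f$.
\State Partition $[n]$ into four equal folds.
\For{each fold $K_0$}
\State Form the $2(J+1)$ steps \eqref{eq:step} from $L^{(-1)}$ to $L^{(J)}$.
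\State For each step, compute $\widehat\eta(c)=\frac1{2\pi}\int e^{-\ii\omega c}\,\widehat\tau(\omega)/(\ii\omega)\,d\omega$ from \eqref{eq:tauhat}.
\State Form the curve $\frac4n\sum_{i\in K_0}f(O_i)\I\{\Dh_{K_0^c}(Z_i)\ge c\}+\sum_{\text{steps}}\widehat\eta(c)$.
\EndFor
\State \Return the average $\thh_f(c)$ of the four curves.
\end{algorithmic}
\end{algorithm}

The function $\widehat\tau$ is bounded, is $O(|\omega|)$ at zero, and satisfies $\widehat\tau(-\omega)=\overline{\widehat\tau(\omega)}$. Hence the inversion in Algorithm~\ref{alg} defines a real function in $L^2(\mathbb R)$, of which we fix a jointly measurable version. The algorithm uses only predictions of the learner at the observed covariates. We set $\widehat{PISA}=\thh_\psi/\thh_1$.

\subsection{Theory: Near-Parametric Accuracy and Full Efficiency}\label{sec:theory}

Define the remainder $R_f$ by
\begin{equation}\label{eq:lin}
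\thh_f(c)-\theta_f(c)=(P_n-P)\bigl[f\,\I\{\Db\ge c\}\bigr]+R_f(c).
\end{equation}
The first term on the right is the error of a sample mean over a predefined subgroup, and its variance is at most $1/n$. The whole cost of identifying the subgroup from the data lies in $R_f$. Our main result bounds that cost.

\begin{thm}\label{thm:main}
For every bagged learner, every law $P$ and every $f$ with $|f|\le1$,
\[
E\int_{\mathbb R}R_f(c)^2\,dc\le C\,\frac{\sigma_n\log^4n}{n}.
\]
In particular, if the base learner takes values in $[0,1]$, then
\begin{equation}\label{eq:mise}
E\int_0^1\{\thh_f(c)-\theta_f(c)\}^2dc\le C\,\frac{\log^4n}{n}.
\end{equation}
\end{thm}

The rate \eqref{eq:mise} is optimal up to the logarithm, since for the constant learner $H\equiv1$ the problem is to estimate a mean. Markov's inequality gives a statement about individual thresholds. For $t\ge1$, the mean squared error at $c$ is at most $t\log^4n/n$ outside a nonrandom set of measure $C\sigma_n/t$. For large $t$, this set is small even on the scale of the standard error of the score, which is the scale on which a nonregular boundary matters.

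\begin{cor}\label{cor}
Consider any bagged learner.

(1) (Finite-Sample Validity) Suppose $\sigma_n\le\bar\sigma$; for a vote share, take $\bar\sigma=1/2$. Draw $c$ uniformly from an interval of length $l$, independently of the data. With probability at least $1-\alpha$,
\[
|\thh_\psi(c)-PISA(c)\,\thh_1(c)|\le C\Bigl(\frac{1+\bar\sigma\log^4n/l}{\alpha n}\Bigr)^{1/2}.
\]

(2) (Full Efficiency) Suppose $\sigma_n\log^4n\to0$. There are nonrandom sets $\mathcal N_n$ with Lebesgue measure tending to zero such that the following holds. For every sequence $c=c_n\notin\mathcal N_n$ along which $p_n=P\{\Db\ge c\}$ and $v_n=\Var(\psi\mid\Db\ge c)$ stay bounded away from zero,
\[
\sqrt{np_n/v_n}\,\{\widehat{PISA}(c)-PISA(c)\}\to_dN(0,1).
\]
This remains true with $p_n$ replaced by $\thh_1(c)$ and $v_n$ by $\thh_{\psi^2}(c)/\thh_1(c)-\widehat{PISA}(c)^2$.
\end{cor}

Part (1) is a confidence interval for $PISA(c)$ that is valid for every $P$. The variance $v_n/(np_n)$ in part (2) is the one obtained by evaluating a predefined subgroup on all $n$ observations. The score may be arbitrarily biased for the true effect, and its variance need only decay logarithmically. Three remarks describe the scope of these results.

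\paragraph{Observational studies.} Let $\psi$ be the doubly robust pseudo-outcome, with propensity score $\pi$ bounded away from $0$ and $1$ and outcome regression $h$. For each fold, use in Algorithm~\ref{alg} an estimate of $\psi$ fitted outside that fold, with $\widehat h$ bounded and $\widehat\pi$ bounded away from $0$ and $1$. Corollary~\ref{cor}(2) still holds if the $L^2(P)$ errors of $\widehat\pi$ and $\widehat h$ are $o_p(1)$ and their product is $o_p(n^{-1/2})$; see Supplementary Material~D. No condition links these errors to $\Dh$.

\paragraph{Other ensembles.} If two scores $\Dh,\Dh'$ have curves $\theta_f,\theta_f'$, then $\int(\theta_f-\theta_f')^2dc\le P|\Dh-\Dh'|$. A bootstrap sample, or a bag as in Proposition~\ref{prop:neg}(2), contains more than $2n/3$ distinct observations with probability at most $Ce^{-n/C}$. Conditioning on the complementary event gives a mixture of ensembles \eqref{eq:bag}, with the multiplicities treated as internal randomness. Applying Algorithm~\ref{alg} to that mixture therefore gives \eqref{eq:mise} for these schemes as well. By the same inequality, \eqref{eq:mise} holds when the target is the curve of an ensemble of at least $n^2$ independently drawn bags.

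\paragraph{A prespecified threshold.} Suppose that near a given $c$ the curve $\theta_f$ has an $s$-th derivative bounded by a constant. Convolve $\thh_f$ with a bounded, compactly supported kernel of order $s$ and small bandwidth $b$. Taylor's theorem, \eqref{eq:lin} and the Cauchy--Schwarz inequality give mean squared error $O\{n^{-1}+b^{2s}+\sigma_n\log^4n/(nb)\}$ at that $c$.

\subsection{Theory: Additive Stability and the Minimax Rate}\label{sec:minimax}

Algorithm~\ref{alg} applies to any learner. Its accuracy is governed by the following condition, where $0<\gamma\le1$ and $A\ge0$.

\begin{asm}[Additive Stability of Order $\gamma$]\label{asm}
There is a nonrandom function $\Db$ such that, for every $K\subset[n]$ with $0\le|K|\le n/4$,
\[
\|\Dh_{K^c}-\Db\|\le A\qquad\text{and}\qquad\|\Dh-L_K\|\le A(|K|/n)^\gamma.
\]
\end{asm}

\begin{thm}\label{thm:minimax}
(1) (Bagging) Every bagged learner satisfies Assumption~\ref{asm} with $\gamma=1$, $A=C\sigma_n$ and $\Db=E\Dh$.

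(2) (Upper Bound) Under Assumption~\ref{asm}, the remainder in \eqref{eq:lin} satisfies
\[
E\int_{\mathbb R}R_f(c)^2dc\le\begin{cases}C_\gamma A\,n^{-\gamma},&\gamma<1,\\ CA\,n^{-1}\log^4n,&\gamma=1,\end{cases}
\]
where $C_\gamma$ depends only on $\gamma$.

(3) (Lower Bound) There is a learner with values in $[0,1]$ that satisfies Assumption~\ref{asm} with $A=1$ for every $P$, and for which every estimator $\widetilde\theta(\cdot)$ has
\[
\sup_PE\int_0^1\{\widetilde\theta(c)-\theta_\psi(c)\}^2dc\ge n^{-\gamma}/288.
\]
\end{thm}

Theorem~\ref{thm:main} follows from parts (1) and (2). For $\gamma<1$, parts (2) and (3) show that the minimax rate over this class is exactly $n^{-\gamma}$, and Algorithm~\ref{alg} attains it without knowing $\gamma$. When $\gamma=1/2$, the learner in part (3) changes by at most $n^{-1/2}$ under any deletion. So deletion stability of the order proved by \citet{soloff} cannot by itself yield a rate better than $n^{-1/2}$. The improvement comes from part (1).

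\section{Discussion}\label{sec:disc}

We have shown that subgroups identified from a whole dataset by bagging can be evaluated on that dataset at a nearly parametric rate, at most thresholds, whatever the base learner and the distribution. The result also covers the assessment of black-box classifiers, which \citet{xu} raise as a direction for future work. For a binary label $Y$, the error rate of $\I\{\Dh\ge c\}$ is $EY+\theta_{1-2Y}(c)$, and the ROC curve is built from $\theta_Y$ and $\theta_{1-Y}$.

Several questions remain. We do not know the correct power of the logarithm, or whether a bounded density of the score is enough for the near-parametric rate at a prespecified threshold. Our guarantee for finite ensembles needs $n^2$ bags. Finally, the paper is theoretical: the constants are large, and a practical implementation would need smaller ones and a numerical study.

\appendix
\section*{Supplementary Material}

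\section{The Error of One Step}

The following lemma is the core of the proof. Its second-moment calculation follows the exchange argument of \citet{rogers}. The exponential weights are modeled on the low-diameter decompositions of \citet{miller}.

\begin{lem}\label{lem}
Let $(O_i)_{i\in B}$ be i.i.d.\ with law $P$, and divide $B$ as in Section~\ref{sec:method}, with $k\ge4$. Let $b\in L^2(P)$ and $\xi_z(x)$ be nonrandom measurable complex functions with $|\xi_z(x)|=1$. With $w_a$ as in \eqref{eq:weights}, put
\[
F(o)=b(o)\prod_{j\in B}\xi_z(O_j),\qquad\mu(o)=\sum_{a\in\mathcal A}w_a(z)\xi^*_{Z_a}(o),\qquad V_i=F(O_i)\overline{\xi^*_{Z_i}(O_i)}\mu(O_i).
\]
Then
\[
E\Bigl|\frac1k\sum_{i\in\mathcal E}V_i-PF\Bigr|^2\le C\,\frac{\log^3k}{k}\,P|b|^2.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the covariance factorizes.} Label $\mathcal E=\{1,\dots,k\}$, and let $E_0$ denote expectation over these observations with all others held fixed. Then $F(o)=\widetilde b(o)\prod_{j\le k}\xi_z^*(O_j)$, where $|\widetilde b|=|b|$. The functions $\widetilde b$, $\mu$ and $\xi^*$ are fixed under $E_0$, and $|\mu|\le1$. Write $T=PF$ and $\kappa=\kappa(z,z')=\int\xi_z^*\overline{\xi_{z'}^*}\,dP$. With $d\nu=\widetilde b(o)\overline{\widetilde b(o')}\,dP(o)\,dP(o')$, independence gives
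\begin{align*}
E_0V_1\overline{V_2}&=\int\mu(o)\overline{\xi_{z'}^*(o)}\;\overline{\mu(o')}\xi_z^*(o')\,\kappa^{k-2}d\nu,&
E_0V_1\overline T&=\int\mu(o)\overline{\xi_{z'}^*(o)}\,\kappa^{k-1}d\nu,\\
E_0T\overline{V_2}&=\int\overline{\mu(o')}\xi_z^*(o')\,\kappa^{k-1}d\nu,&
E_0|T|^2&=\int\kappa^kd\nu.
\end{align*}
Set $\zeta(o,o')=\mu(o)\overline{\xi_{z'}^*(o)}-\kappa(z,z')$. Since $\overline{\kappa(z',z)}=\kappa(z,z')$, these identities combine to
\[
E_0(V_1-T)\overline{(V_2-T)}=\int\kappa^{k-2}\zeta(o,o')\overline{\zeta(o',o)}\,d\nu.
\]
Apply $2|xy|\le|x|^2+|y|^2$ to $x=b(o')\zeta(o,o')$ and $y=b(o)\zeta(o',o)$. By symmetry, the modulus of the last display is at most
\[
\int|b(o')|^2\Bigl\{\int|\kappa|^{k-2}|\zeta(o,o')|^2dP(o)\Bigr\}dP(o').
\]
Also $E_0|V_1-T|^2\le4P|b|^2$. It therefore suffices to prove, for each fixed $o'$, that
\begin{equation}\label{eq:goal}
E\int|\kappa|^{k-2}|\zeta(o,o')|^2dP(o)\le C\log^3k/k.
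\end{equation}

\emph{Step 2: a population distance.} Fix $o'$. The modulus $|\kappa|$ does not depend on $O_*$, so $d(z)^2=2k\{1-|\kappa(z,z')|^2\}$ is nonrandom. Write $\widehat d(z)=\widehat d(z,z')$. Expanding the squares gives
\begin{equation}\label{eq:dist}
E\widehat d(z)^2=d(z)^2,\qquad E_{O_*}\int|\xi_z^*-\xi_{z'}^*|^2dP=d(z)^2/k.
\end{equation}
Since $k\ge4$, we have $|\kappa|^{k-2}\le e^{-d(z)^2/8}$. Moreover $|\zeta(o,o')|\le|\mu(o)-\xi_{z'}^*(o)|+|1-\kappa|$, and $|1-\kappa|^2\le\int|\xi_z^*-\xi_{z'}^*|^2dP$. By \eqref{eq:dist} and $xe^{-x/8}\le3$, we get $e^{-d(z)^2/8}E|1-\kappa|^2\le3/k$. So \eqref{eq:goal} will follow from $E\,\Xi\le C\log^3k/k$, where
\[
\Xi=\int e^{-d(z)^2/8}|\mu(o)-\xi_{z'}^*(o)|^2dP(o).
\]
The integrand here is at most $4$.

\emph{Step 3: accuracy of the pilot.} Put $\lambda=\log k>1$. The variable $\widehat d(z)^2$ is a sum of independent terms in $[0,4]$. By convexity,
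\[
Ee^{t\widehat d(z)^2}\le\exp\{(e^{4t}-1)d(z)^2/4\}\quad\text{for all real }t.
\]
Taking $t=1/10$ and $t=-1/4$ yields $Ee^{\widehat d^2/10-d^2/8}\le1$ and $Ee^{d^2/8-\widehat d^2/4}\le1$. Call $z$ \emph{good} if
\[
\widehat d(z)^2\le2d(z)^2+20\lambda\quad\text{and}\quad d(z)^2\le2\widehat d(z)^2+20\lambda.
\]
By Markov's inequality, each $z$ fails to be good with probability at most $2k^{-2}$.

Let $N=\{z:d(z)^2\le8\lambda\}$. We discard four contributions to $E\,\Xi$:
\begin{itemize}
\item points outside $N$ contribute at most $4/k$;
\item points that are not good contribute at most $8/k^2$;
\item the event that some anchor is not good contributes at most $8/k$, because the anchors are independent of the pilot;
\item on the event that no anchor lies in $N$, points of $N$ contribute at most $4P(N)\{1-P(N)\}^k\le4/k$.
\end{itemize}
It remains to bound the integral over good $z\in N$, on the event $\Omega$ that all anchors are good and at least one lies in $N$.

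\emph{Step 4: nearby points have comparable weights.} A good $z\in N$ has $\widehat d(z)\le\rho$. The triangle inequality for $\widehat d$ then gives $w_a(z)\le e^2w_a(z')$ for every $a$. By Jensen's inequality, the remaining integral is at most
\begin{equation}\label{eq:last}
e^2\sum_{a\in\mathcal A}w_a(z')\int|\xi_{Z_a}^*-\xi_{z'}^*|^2dP.
\end{equation}
Neither $\Omega$ nor the weights involve $O_*$. By \eqref{eq:dist}, the expectation of \eqref{eq:last} over $O_*$ is $e^2k^{-1}\sum_aw_a(z')d(Z_a)^2$.

On $\Omega$, some anchor has $\widehat d(Z_a)\le\rho$. Hence every anchor with $\widehat d(Z_a)>\rho(1+2\lambda)$ has $w_a(z')\le k^{-2}$. As $d^2\le2k$, such anchors add at most $2$ to the sum. Every other anchor is good, so it has $d(Z_a)^2\le2\rho^2(1+2\lambda)^2+20\lambda\le668\lambda^3$. The sum is therefore at most $670\lambda^3$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:minimax}(1)}

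We use the decomposition of \citet{hoeffding}. That subsampling damps its higher-order terms is well known; see \citet{friedman} and \citet{su}.

A bagged learner is a U-statistic of order $m=\lfloor2n/3\rfloor$ whose kernel is the ensemble trained on $m$ observations. Fix $z$ for which this kernel has finite variance. Then
\[
\Dh_I(z)=\Db(z)+\sum_{r=1}^ma_r(|I|)\sum_{S\subset I,\,|S|=r}g_r(O_S),\qquad a_r(x)=\binom mr\Big/\binom xr,
\]
where the variables $g_r(O_S)$ are centered and orthogonal for distinct sets $S$. With $s_r=\binom mrEg_r^2$, the kernel has variance $\sum_rs_r$, and
\begin{equation}\label{eq:count}
a_r(x)^2\binom xrEg_r^2=a_r(x)s_r.
\end{equation}
As $a_r\le1$, it follows that $\|\Dh_I-\Db\|\le\sigma_n$ whenever $|I|\ge m$.

Let $|K|=k\le n/4$, $t=n-k$ and $\delta=k/t\le1/3$. The case $k=0$ is trivial. Suppress the index $r$ on $a_r$. The function $a$ is decreasing, $a(t)\le(m/t)^r\le(8/9)^r$, and
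\[
a(x+1)-a(x)=-\frac{r\,a(x)}{x+1},\qquad a(x+2)-2a(x+1)+a(x)=\frac{r(r+1)a(x)}{(x+1)(x+2)}.
\]
Consider the coefficient of $g_r(O_S)$ in $\Dh(z)-L_K(z)$.
\begin{itemize}
\item If $S\cap K=\emptyset$, it is $a(n)-a(t)-k\{a(t+1)-a(t)\}$. Summing second differences bounds its modulus by $r^2\delta^2a(t)$. There are $\binom tr$ such sets.
\item If $|S\cap K|=1$, it is $a(n)-a(t+1)$, with modulus at most $r\delta\,a(t+1)$. There are $k\binom t{r-1}\le r\delta\binom{t+1}r$ such sets.
\item If $|S\cap K|\ge2$, it is $a(n)$. A union bound over pairs shows that there are at most $r^2\delta^2\binom nr$ such sets.
\end{itemize}
The constant term cancels. By orthogonality and \eqref{eq:count},
\[
E\{\Dh(z)-L_K(z)\}^2\le\sum_r(r^4\delta^4+r^3\delta^3+r^2\delta^2)(8/9)^rs_r\le C\delta^2\sum_rs_r.
\]
Integrating over $z$ gives $\|\Dh-L_K\|\le C\sigma_nk/n$.\qed

\section{Proof of Theorem~\ref{thm:minimax}(2)}

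Fix a fold. Assumption~\ref{asm} and $n_{j-1}\le3n_j$ give, for $0\le j\le J$,
\[
\|L^{(j)}-L^{(j-1)}\|\le12\epsilon_j,\qquad\epsilon_j=A(n_j/n)^\gamma.
\]
Given $Z_0$ and the observations outside $K_j$, this difference is a sum of $n_j$ i.i.d.\ variables. The second moment of such a sum is nondecreasing in the number of terms. Hence both steps at level $j$ satisfy $\|\beta'-\beta\|\le12\epsilon_j$.

For one such step, condition on the observations outside $B$. Apply Lemma~\ref{lem} with $b=f(e^{\ii\omega\beta'}-e^{\ii\omega\beta})$, so that $PF=\tau(\omega)$ and $k^{-1}\sum_iV_i=\widehat\tau(\omega)$. Since $|b|\le\min(2,|\omega||\beta'-\beta|)$ and $n_j/16\le k\le n_j$,
\begin{equation}\label{eq:level}
E|\widehat\tau(\omega)-\tau(\omega)|^2\le C\,\frac{\log^3n_j}{n_j}\min(1,\omega^2\epsilon_j^2).
\end{equation}
The algorithm estimates the final change, from $L^{(J)}$ to $\Dh$, by zero. Its error also satisfies \eqref{eq:level} with $j=J$, because $\|\Dh-L^{(J)}\|\le\epsilon_J$ and $n_J\le67$.

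Let $P_{K_0}$ be the empirical measure of the fold. The curve computed for this fold equals
\[
\theta_f(c)+(P_{K_0}-P)\bigl[f\,\I\{\Dh_{K_0^c}\ge c\}\bigr]+\Delta(c),
\]
where $\Delta$ is the sum of the errors $\widehat\eta-\eta$, including the final one. Almost surely each $\eta$ is bounded and integrable. By \eqref{eq:fourier}, \eqref{eq:level}, Plancherel's theorem and Minkowski's inequality,
\begin{equation}\label{eq:planch}
E\int\Delta(c)^2dc\le C\int\Bigl\{\sum_{j=0}^J\frac{\log^{3/2}n_j}{\sqrt{n_j}}\min(1,|\omega|\epsilon_j)\Bigr\}^2\frac{d\omega}{\omega^2}.
\end{equation}

Suppose $\gamma<1$. We have $\int\min(1,\omega^2\epsilon^2)\,\omega^{-2}d\omega=4\epsilon$. Using Minkowski's inequality again, \eqref{eq:planch} is at most
\[
CAn^{-\gamma}\Bigl(\sum_jn_j^{(\gamma-1)/2}\log^{3/2}n_j\Bigr)^2\le C_\gamma An^{-\gamma},
\]
because $n_{j-1}\ge2n_j$.

Suppose $\gamma=1$, and put $u=A|\omega|$. Then
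\[
\sum_jn_j^{-1/2}\min(1,un_j/n)\le C\min\bigl(u/\sqrt n,\sqrt{u/n},1\bigr).
\]
The first and third bounds are geometric sums, and the second follows by splitting the sum at $n_j=n/u$. So \eqref{eq:planch} is at most
\[
CA\log^3n\int_0^\infty\min\Bigl(\frac{u^2}n,\frac un,1\Bigr)\frac{du}{u^2}=CA\log^3n\;\frac{2+\log n}{n}.
\]

Finally, $\Dh_{K_0^c}$ is independent of the fold, so
\[
E\int\Bigl\{(P_{K_0}-P)\bigl[f(\I\{\Dh_{K_0^c}\ge c\}-\I\{\Db\ge c\})\bigr]\Bigr\}^2dc\le\frac4n\,E\,P|\Dh_{K_0^c}-\Db|\le\frac{4A}n.
\]
Averaging over the four folds turns $P_{K_0}$ into $P_n$ and proves the claim.\qed

\section{Proof of Corollary~\ref{cor}}

Since $\theta_\psi=PISA\cdot\theta_1$,
\begin{equation}\label{eq:ratio}
\thh_\psi-PISA\cdot\thh_1=(\thh_\psi-\theta_\psi)-PISA\cdot(\thh_1-\theta_1).
\end{equation}

(1) By Theorem~\ref{thm:main}, both errors on the right have second moment at most $C(1+\bar\sigma\log^4n/l)/n$ at the random threshold. Use $|PISA|\le1$ and Markov's inequality.

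(2) Let $e_n=\sigma_n\log^4n$ and
\[
q_n(c)=n\sum_{f\in\{1,\psi,\psi^2\}}ER_f(c)^2+\Pr\bigl(\I\{\Dh(Z_0)\ge c\}\ne\I\{\Db(Z_0)\ge c\}\bigr).
\]
Theorem~\ref{thm:main} and $\|\Dh-\Db\|\le\sigma_n$ give $\int q_n\le Ce_n$. Hence $\mathcal N_n=\{c:q_n(c)>\sqrt{e_n}\}$ has measure at most $C\sqrt{e_n}$.

Along $c_n\notin\mathcal N_n$, each $R_f(c_n)$ is $o_p(n^{-1/2})$. Also, both $\theta_f(c_n)$ and $\thh_f(c_n)$ equal $P[f\I\{\Db\ge c_n\}]+o_p(1)$. Thus $PISA(c_n)=\mu_n+o_p(1)$, where $\mu_n=E(\psi\mid\Db\ge c_n)$, and the estimates of $p_n$ and $v_n$ are consistent. By \eqref{eq:lin}, the right side of \eqref{eq:ratio} is
\[
(P_n-P)\bigl[(\psi-\mu_n)\I\{\Db\ge c_n\}\bigr]+o_p(n^{-1/2}).
\]
The summands are bounded and have variance $p_nv_n$. Lindeberg's theorem and Slutsky's lemma finish the proof.

For observational studies, the estimate $\widehat\psi$ used with a fold is bounded and depends only on observations outside it. Supplementary Material~C always conditions on those observations, so its bounds hold with $f=\widehat\psi$ and $f=\widehat\psi^2$. The doubly robust identity bounds $|E(\widehat\psi-\psi\mid Z_0)|$, for fixed $\widehat\psi$, by a constant times $|\widehat\pi-\pi|\sum_{g=0}^1|\widehat h(g,\cdot)-h(g,\cdot)|$. By Cauchy--Schwarz, $\sup_c|\theta_{\widehat\psi}(c)-\theta_\psi(c)|=o_p(n^{-1/2})$. Since $P(\widehat\psi-\psi)^2=o_p(1)$, a conditional Chebyshev inequality gives $(P_{K_0}-P)[(\widehat\psi-\psi)\I\{\Db\ge c_n\}]=o_p(n^{-1/2})$, and the variance estimate remains consistent. The argument above therefore applies.\qed

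\section{Proofs of the Lower Bounds}

Throughout, $W\in\{-1,1\}$, $Y(1)=W/2$, $Y(0)=-W/2$, and $G$ is an independent fair coin. Then $\psi=2(2G-1)Y=W$.

\begin{proof}[Proof of Proposition~\ref{prop:neg}(1)]
Linear codes were used to obstruct the evaluation of data-dependent queries by \citet{elder}. We show that such an obstruction can be produced by bagging.

Let $Z$ be uniform on $\mathbb F_2^n$ and $m=\lfloor2n/3\rfloor$. If $(Z_i)_{i\in T}$ are linearly independent and $z=\sum_{i\in S}Z_i$ for some $S\subset T$, let $H_T(z)=(1+\prod_{i\in S}W_i)/2$. Otherwise let $H_T(z)=1/2$. Under $P_{\rm null}$, let $W$ be a uniform sign independent of $Z$, so that $\theta_\psi=PISA=0$. Under $P_s$, for $s\in\mathbb F_2^n$, let $W=(-1)^{s\cdot Z}$.

Let $\Lambda$ be the event that $Z_1,\dots,Z_n$ form a basis. It has probability $\prod_{j\le n}(1-2^{-j})>1/4$. On $\Lambda$, each $z$ equals $\sum_{i\in S(z)}Z_i$ for a unique set $S(z)$, and $S(Z_0)$ is a uniformly random subset of $[n]$. Under $P_s$, the subgroup $\{\Dh\ge1/2\}$ excludes exactly those $z$ with $(-1)^{s\cdot z}=-1$ and $|S(z)|\le m$. For $s=0$, this gives $\theta_\psi(1/2)=1$. For $s\ne0$ we have $EW=0$, so $\theta_\psi(1/2)$ equals the excluded mass. This is at least $1/2-\Pr\{\Bin(n,1/2)>2n/3\}\ge1/2-e^{-n/18}$. In both cases $PISA(1/2)\ge\theta_\psi(1/2)\ge1/3$ on $\Lambda$.

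If $s$ is uniform, then given a basis the vector $(W_1,\dots,W_n)$ is uniform on $\{-1,1\}^n$. So on $\Lambda$ the data have the same law under $P_{\rm null}$ as under the mixture of the $P_s$. Splitting $\Lambda$ according to whether $\widetilde\theta\ge1/6$ gives
\begin{equation}\label{eq:two}
\Pr\nolimits_{\rm null}(|\widetilde\theta-\theta|\ge1/6)+2^{-n}\sum_s\Pr\nolimits_s(|\widetilde\theta-\theta|\ge1/6)\ge1/4
\end{equation}
for $\theta=\theta_\psi(1/2)$ and for $\theta=PISA(1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(3)]
On samples of size $n$, let the score be $n^{-\gamma}$ times the indicator of the subgroup just constructed. On smaller samples let it be zero. Then $L_K=\Dh$ for $|K|\le1$ and $L_K=0$ for $|K|\ge2$. So Assumption~\ref{asm} holds with $A=1$ and $\Db=0$. Every $c\in(0,n^{-\gamma}]$ selects that same subgroup. By \eqref{eq:two}, the mean squared errors at $c$ under $P_{\rm null}$ and under the mixture sum to at least $1/144$. Integrating over these $c$ proves the bound.
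\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}(2)]
We bag the majority rule. Let $Z$ be uniform on $Q$ strata and $W$ an independent uniform sign, so that $\theta_\psi\equiv0$. Let $H_T(z)=\I\{\sum_{i\in T:Z_i=z}W_i>0\}$.

If a stratum has $N$ observations, of which $b$ have $W=-1$, its bagged score is $\Pr\{\Bin(N,1/2)>b\}$. The out-of-bag score is therefore $\Pr\{\Bin(N-1,1/2)\ge b+1\}$ for a patient with $W=1$, and $\Pr\{\Bin(N-1,1/2)\ge b\}$ for a patient with $W=-1$. Let $b^*$ be the largest integer with $\Pr\{\Bin(N-1,1/2)\ge b^*\}\ge c$. The contribution of the stratum to $n\thh_\psi^{\rm oob}(c)$ is
\[
(N-2b)\,\I\{b<b^*\}-b^*\,\I\{b=b^*\}.
\]
For $c\in[1/4,3/4]$, Chebyshev's inequality gives $|b^*-N/2|\le2\sqrt N+2$. Stirling's formula then gives $\Pr(b=b^*\mid N)\ge N^{-1/2}/C$ for large $N$.

With $Q=1$, the error is at least $1/3$ with probability at least $n^{-1/2}/C$. This is the first claim.

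Now take $Q=\lfloor n^{1/3}/8\rfloor$. With probability tending to one, all stratum sizes lie in $[7n^{2/3},9n^{2/3}]$. Given such sizes, the strata are independent. The sum of $|N-2b|$ over strata has conditional mean at most $\sqrt{nQ}<0.4n^{2/3}$ and variance at most $n$, so it is below $n^{2/3}$ with probability tending to one. With probability at least $1-(1-n^{-1/3}/C)^Q$, which is bounded away from zero, some stratum has $b=b^*\ge3n^{2/3}$. When both events occur, $n\thh_\psi^{\rm oob}(c)\le-2n^{2/3}$. This is the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barber and Samworth(2026)]{barber}
Barber, R. F. and Samworth, R. J. (2026). Algorithmic stability via ensembling. arXiv:2609.10428.

\bibitem[Barnhard et~al.(2026)]{barnhard}
Barnhard, H., Opocher, G., and Singh, R. (2026). Stable policy learning. arXiv:2609.19418.

\bibitem[Bayle et~al.(2020)]{bayle}
Bayle, P., Bayle, A., Janson, L., and Mackey, L. (2020). Cross-validation confidence intervals for test error. arXiv:2007.12671.

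\bibitem[Breiman(1996)]{breiman}
Breiman, L. (1996). Bagging predictors. \emph{Machine Learning}, 24:123--140.

\bibitem[Devroye and Wagner(1979)]{devroye}
Devroye, L. and Wagner, T. J. (1979). Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Transactions on Information Theory}, 25:202--207.

\bibitem[Elder(2016)]{elder}
Elder, S. (2016). Challenges in Bayesian adaptive data analysis. arXiv:1604.02492.

\bibitem[Fava(2025)]{fava}
Fava, B. (2025). Training and testing with multiple splits: a central limit theorem for split-sample estimators. arXiv:2511.04957.

\bibitem[Foster et~al.(2011)]{foster}
Foster, J. C., Taylor, J. M. G., and Ruberg, S. J. (2011). Subgroup identification from randomized clinical trial data. \emph{Statistics in Medicine}, 30:2867--2880.

\bibitem[Friedman and Hall(2007)]{friedman}
Friedman, J. H. and Hall, P. (2007). On bagging and nonlinear estimation. \emph{Journal of Statistical Planning and Inference}, 137:669--683.

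\bibitem[Hoeffding(1948)]{hoeffding}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics}, 19:293--325.

\bibitem[Ilyas et~al.(2022)]{ilyas}
Ilyas, A., Park, S. M., Engstrom, L., Leclerc, G., and Madry, A. (2022). Datamodels: predicting predictions from training data. arXiv:2202.00622.

\bibitem[Jia et~al.(2024)]{jia}
Jia, Z., Imai, K., and Li, M. L. (2024). The cram method for efficient simultaneous learning and evaluation. arXiv:2403.07031v1.

\bibitem[Miller et~al.(2013)]{miller}
Miller, G. L., Peng, R., and Xu, S. C. (2013). Parallel graph decompositions using random shifts. \emph{Proceedings of the 25th ACM Symposium on Parallelism in Algorithms and Architectures}.

\bibitem[Nachum et~al.(2026)]{nachum}
Nachum, I., Urbanke, R., and Weinberger, T. (2026). Minimax limits of $k$-fold cross-validation via majority. arXiv:2605.25859.

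\bibitem[Rogers and Wagner(1978)]{rogers}
Rogers, W. H. and Wagner, T. J. (1978). A finite sample distribution-free performance bound for local discrimination rules. \emph{Annals of Statistics}, 6:506--514.

\bibitem[Soloff et~al.(2024)]{soloff}
Soloff, J. A., Barber, R. F., and Willett, R. (2024). Bagging provides assumption-free stability. \emph{Journal of Machine Learning Research}, 25. arXiv:2301.12600.

\bibitem[Su et~al.(2026)]{su}
Su, Y., Ye, M., Wang, Y., Guo, J., and Liu, Y. (2026). Exact finite-sample variance decomposition of subagging: a spectral filtering perspective. arXiv:2604.10469.

\bibitem[Wager and Athey(2018)]{wager}
Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. \emph{Journal of the American Statistical Association}, 113:1228--1242.

\bibitem[Xu and Guo(2026)]{xu}
Xu, S. and Guo, X. (2026). In-sample evaluation of subgroups identified by generic machine learning. arXiv:2605.03141.

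\end{thebibliography}

\end{document}
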